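\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A formula for the depth of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth $\lambda(A)$ of a finite dimensional associative algebra $A$ is the least number of steps needed to descend from $A$ to $0$ through maximal subalgebras. Sercombe and Shalev gave bounds for this invariant. We prove an exact formula, valid for all algebras over a perfect field and for all semisimple algebras over any field. For $k$ algebraically closed it gives $\lambda(M_n(k))=3\ell(n)+1$, where $\ell(n)$ is the length of a shortest addition chain for $n$, and there are similar arithmetic formulas over real closed, finite, local and global fields. We compute the limit of $\lambda(M_n(k))/\log n$ for every field $k$, and we show that over a finite field the depth of $M_n(k)$ is $8$ for almost all even $n$ and $10$ for almost all odd $n$. Finally, we determine the fields over which the dimension of an algebra is bounded in terms of its depth.
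\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field and an \emph{algebra} is a finite dimensional associative $k$-algebra. Neither algebras nor subalgebras are required to contain an identity. A chain $A=B_0>B_1>\dots>B_t=0$ in which every term is a maximal subalgebra of its predecessor is called \emph{unrefinable}. The largest and smallest possible values of $t$ are the \emph{length} $l(A)$ and the \emph{depth} $\lambda(A)$.

Sercombe and Shalev \cite{SS} introduced these invariants, following work on finite and algebraic groups \cite{BLS1,BLS2}. They found a formula for the length and bounds for the depth. By \cite[Theorem 1.6]{SS} we have $\lambda(M_n(D))\le 6\log_2n+\lambda(D)$ for every division algebra $D$, and
\begin{equation}\label{old}
3\log_2n+1\le\lambda(M_n(k))\le 6\log_2n+1
\end{equation}
if $k$ is algebraically closed. By \cite[Theorem 1.8]{SS} we have $\lambda(M_n(k))\le16$ if $k$ has an extension of every degree. We know of no later improvement of these bounds. In this paper we replace them by a formula.

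Let $J(A)$ be the Jacobson radical of $A$, and write $A/J(A)=A_1\times\dots\times A_m$, where $m\ge0$ and each $A_i$ is \emph{simple}, that is, a matrix algebra over a division algebra. We call the $A_i$ the \emph{simple factors} of $A$. The algebra is \emph{split} if they are all matrix algebras over $k$. We say that $J(A)$ is \emph{complemented} if $A=S\oplus J(A)$ for some subalgebra $S$. By Wedderburn's Principal Theorem \cite[Chapter III]{A}, this holds whenever $k$ is perfect or $A$ is split.

The formula has two terms. The first is the \emph{chief length} $c(A)$, the composition length of $A$ as an $A$-bimodule. The second measures how hard it is to build the simple factors from $k$. Call a finite field extension $L/K$ \emph{minimal} if $L\ne K$ and no field lies strictly between them. A \emph{construction} is a sequence $k=S_0,S_1,\dots,S_r$ of simple algebras, taken up to isomorphism, in which each $S_i$ with $i\ge1$ is formed from earlier terms by one of the following steps.
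\begin{itemize}
\item[(C1)] From $M_a(D)$ and $M_b(D)$, possibly the same term, form $M_{a+b}(D)$.
\item[(C2)] From $T$ with centre $K$, form $T\otimes_KL$, where $L/K$ is minimal.
\item[(C3)] From $T$, form a simple algebra $S$ with $T\cong C_S(L)$, where the subfield $L$ of $S$ is a minimal extension of the centre $K$ of $S$.
\end{itemize}
Here $C_S(L)$ is the centraliser of $L$ in $S$. A step (C1) costs $3$, and a step (C2) or (C3) costs $1$. Let $w(A)$ be the least total cost of a construction containing every simple factor of $A$.

\begin{thm}\label{main}
Every algebra $A$ satisfies $\lambda(A)\ge c(A)+w(A)$. If $J(A)$ is complemented then
\[
\lambda(A)=c(A)+w(A).
\]
In particular, this formula holds for all algebras over a perfect field, and for all semisimple algebras and all split algebras over any field.
\end{thm}

The hypothesis cannot be removed. Over every imperfect field there are two algebras with the same semisimple quotient and the same radical (as a bimodule), but with different depths; see Example \ref{insep}. The comparison of depth with chief length goes back to finite groups, where the two agree for solvable groups by Kohler \cite{K}, and only for these by Shareshian and Woodroofe \cite{SW}. For Lie algebras see Towers \cite{T}.

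A first consequence concerns the \emph{chain difference} $\cd(A)=l(A)-\lambda(A)$. The semisimple algebras with $\cd(A)=0$ are described in \cite[Theorem 1.9]{SS}, and the following extends that description to all algebras over a perfect field.

\begin{cor}\label{cdcor}
Suppose that $J(A)$ is complemented. Then $\cd(A)=0$ if and only if $\cd(A/J(A))=0$ and every composition factor of the $A$-bimodule $J(A)$ has dimension $1$.
\end{cor}

We next express $w(A)$ arithmetically. Let $E$ be a set of integers greater than $1$. An \emph{$E$-chain} is a sequence $1=a_0,a_1,\dots,a_r$ in which each $a_i$ with $i\ge1$ is either a sum of two (possibly equal) earlier terms, at cost $3$, or an earlier term multiplied by an element of $E$, at cost $2$. Let $\ell_E(n_1,\dots,n_m)$ be the least cost of an $E$-chain containing $n_1,\dots,n_m$. For $E=\emptyset$ these are the classical addition chains, and $\ell_\emptyset=3\ell$, where $\ell(n_1,\dots,n_m)$ is the least number of steps in an addition chain containing $n_1,\dots,n_m$.

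Let $E(k)$ be the set of degrees of the minimal extensions of $k$, and let $E^*(k)$ be the union of the sets $E(K)$ over all finite extensions $K$ of $k$.

\begin{thm}\label{arith}
Let $A$ be an algebra with $A/J(A)\cong\prod_{i=1}^mM_{n_i}(k)$. Then
\[
c(A)+\ell_{E^*(k)}(n_1,\dots,n_m)\le\lambda(A)\le c(A)+\ell_{E(k)}(n_1,\dots,n_m).
\]
For the following fields $E(k)=E^*(k)$, so both inequalities are equalities.
\begin{center}
\begin{tabular}{l|l}
$k$ & $E(k)$\\ \hline
algebraically closed & $\emptyset$\\
real closed & $\{2\}$\\
finite & the primes\\
non-archimedean local, of residue characteristic $p$ & the primes and $p^2,p^3,\dots$\\
Hilbertian (for example, global) & all integers greater than $1$
\end{tabular}
\end{center}
\end{thm}

\begin{cor}\label{closed}
If $k$ is algebraically closed then every algebra $A$ satisfies
\[
\lambda(A)=c(A)+3\ell(n_1,\dots,n_m),
\]
where $A/J(A)\cong\prod_iM_{n_i}(k)$. In particular, $\lambda(M_n(k))=3\ell(n)+1$. If $k$ is Hilbertian then $\lambda(M_n(k))=3$ for all $n\ge2$.
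\end{cor}

Thus \eqref{old} amounts to the elementary estimates $\log_2n\le\ell(n)\le2\log_2n$. One should not expect a simpler formula, since computing $\ell(n_1,\dots,n_m)$ is NP-hard \cite{DLS}.

Our next result gives the correct constant in \cite[Theorem 1.6]{SS} over every field. Put
\[
\gamma(k)=\begin{cases}
3/\log2&\text{if $k$ is algebraically closed,}\\
2/\log d&\text{if $E^*(k)$ has a largest element $d$,}\\
0&\text{if $E^*(k)$ is infinite.}
\end{cases}
\]
``Almost all'' will always mean all outside a set of natural density zero.

\begin{thm}\label{growth}
Let $k$ be any field and fix a division algebra $D$. Then $\lambda(M_n(D))/\log n$ tends to $\gamma(k)$ as $n\to\infty$. If $E^*(k)$ is finite then
\[
\gamma(k)\log n+1\le\lambda(M_n(D))\le\gamma(k)\log n+(3+o(1))\frac{\log n}{\log\log n},
\]
and for almost all $n$ the second inequality is an equality.
\end{thm}

For algebraically closed fields this follows from Corollary \ref{closed} and theorems of Brauer \cite{B} and Erd\H{o}s \cite{E} on addition chains. For other fields we adapt their methods.

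Over finite fields, Theorem \ref{arith} leads to problems of Goldbach type. The ternary Goldbach theorem \cite{H} was already used to bound depths in \cite{BLS1} and \cite{SS}. We obtain the following.

\begin{thm}\label{finite}
$(i)$ Suppose that $k$ has an extension of every prime degree. For all sufficiently large $n$, we have $\lambda(M_n(k))\le10$ if $n$ is even and $\lambda(M_n(k))\le12$ if $n$ is odd.

$(ii)$ Let $k$ be a finite field, or a non-archimedean local field of odd residue characteristic. Then $\lambda(M_n(k))=8$ for almost all even $n$, and $\lambda(M_n(k))=10$ for almost all odd $n$.
\end{thm}

So the constant $16$ of \cite{SS} cannot be lowered below $10$. The conjectures of Goldbach ($n=p+p'$ for even $n\ge4$) and Lemoine ($n=p+2p'$ for odd $n\ge7$) would together give the bound $10$ for every $n$. We have not proved this bound unconditionally. A recent preprint \cite{LS}, which relies on an announced proof of the generalised Riemann hypothesis, obtains Chen's theorem for every even $n\ge4$. Together with \cite{H} and Theorem \ref{arith}, this would give the bound $13$ for every $n$. None of our theorems depends on it.

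Finally, we ask when the dimension of an algebra is bounded in terms of its depth. By \cite[Theorem 1.12]{SS} it is not bounded for $k=\mathbb{Q}$, while it is bounded if $[\overline k:k]<\infty$, the proof giving $\dim A\le2\cdot4^{\lambda(A)}$. We answer the question for all fields.

\begin{thm}\label{dim}
$(i)$ The following are equivalent for a field $k$.
\begin{itemize}
\item[(a)] There is a function $f$ such that $\dim A\le f(\lambda(A))$ for all algebras $A$.
\item[(b)] There is a function $f$ such that $\dim A\le f(l(A))$ for all algebras $A$.
\item[(c)] $E(k)$ is finite.
\end{itemize}

$(ii)$ There is a constant $C$ such that $\dim A\le C^{\lambda(A)}$ for all algebras $A$ if and only if $E^*(k)$ is finite.

$(iii)$ Let $k$ be algebraically closed, $s\ge0$ and $j\in\{1,2,3\}$. The largest dimension of an algebra of depth $3s+j$ is $j\cdot4^s$.
\end{thm}

Example \ref{frattini} shows that the conditions in $(i)$ and $(ii)$ are different.

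\section{Preliminaries}

For an $A$-bimodule $V$ we write $c_A(V)$ for its composition length, sub-bimodules being required to be subspaces. Thus $c(A)=c_A(J(A))+m$, where $m$ is the number of simple factors. As $J(A)$ is nilpotent, it annihilates every simple bimodule on both sides. We use three elementary facts.
\begin{itemize}
\item[(F1)] If $B$ is a subalgebra with $B+J(A)=A$, then every simple $A$-bimodule is simple as a $B$-bimodule.
\item[(F2)] If $B$ is a subalgebra and $A/B$ is a simple $B$-bimodule, then $B$ is maximal in $A$.
\item[(F3)] If $T$ is simple with centre $F$ and $R$ is a unital $F$-algebra, then the subalgebras of $T\otimes_FR$ containing $T$ are the $T\otimes_FR'$, where $R'$ is a subalgebra with $F\subseteq R'\subseteq R$.
\end{itemize}
Every non-zero subalgebra of a division algebra $D$ contains $k$. So (F3), with $T=M_n(k)$, gives the following inequality from \cite{SS}:
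\begin{equation}\label{Dtok}
\lambda(M_n(D))\le\lambda(M_n(k))+\lambda(D)-1.
\end{equation}

We also use the double centraliser theorem \cite[Chapter IV]{A}. If $S$ is simple with centre $K$ and $B$ is a simple subalgebra containing $K$, then $C_S(B)$ is simple, $C_S(C_S(B))=B$ and $[S:K]=[B:K][C_S(B):K]$. In particular, if $L\supseteq K$ is a subfield then $C_S(L)$ has centre $L$.

For $a,b\ge1$, let $P=P_{a,b}(D)$ be the algebra of block upper triangular matrices in $M_{a+b}(D)$ with diagonal blocks of sizes $a$ and $b$. Each off-diagonal block is a simple bimodule for $M_a(D)\times M_b(D)$. Hence $c(P)=3$, and by (F2) both inclusions in
\begin{equation}\label{parabolic}
M_{a+b}(D)>P>M_a(D)\times M_b(D)
\end{equation}
are maximal.

The next three lemmas contain what we need of the description of maximal subalgebras due to Racine \cite{R} and to Iovanov and Sistko \cite{IS}. We include proofs because we allow non-unital subalgebras.

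\begin{lemma}\label{simple}
Let $S=M_n(D)$ have centre $K$, and suppose that $S\ne k$. The maximal subalgebras of $S$ are:
\begin{itemize}
\item[(1)] the conjugates of the algebras $P_{a,b}(D)$ with $a+b=n$;
\item[(2)] the simple subalgebras $T$, with centre $F\subset K$, such that $K/F$ is minimal and $S=T\otimes_FK$;
\item[(3)] the centralisers $C_S(L)$, where $L\subseteq S$ is a minimal extension of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be maximal. If $1\notin B$ then $S=B+k1$, so $B$ is an ideal, $B=0$ and $S=k$. Hence $1\in B$. Write $S=\End_D(V)$. If $B$ stabilises a proper non-zero $D$-subspace of $V$, then $B$ is of type (1).

Suppose that it stabilises no such subspace. Considering $J(B)V$, and $eV$ for central idempotents $e$ of $B$, we see that $B$ is simple. Considering kernels, we see that $C_S(B)$ is a division algebra. If $K\subseteq B$ then $C_S(B)\ne K$ by the double centraliser theorem. So $C_S(B)$ contains a minimal extension $L$ of $K$, and $B=C_S(L)$ by maximality. If $K\not\subseteq B$ then $BK=S$, so the centre $F$ of $B$ is properly contained in $K$. The simple algebra $B\otimes_FK$ then maps isomorphically onto $S$, and $K/F$ is minimal by (F3).

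Conversely, subalgebras of types (1) and (2) are maximal by \eqref{parabolic} and (F3). Let $B$ be a maximal subalgebra containing $C_S(L)$, with $L$ as in (3). It contains $K$, so it is not of type (2). Now $C_S(L)$ contains $L$ and is the endomorphism algebra of $V$ as a module over the simple algebra $L\otimes_KD^{\mathrm{op}}$. A $D$-subspace stabilised by $C_S(L)$ is thus a submodule invariant under all endomorphisms, so it is $0$ or $V$. Hence $B=C_S(L')$ is of type (3). Taking centralisers gives $L'\subseteq L$, and so $L'=L$.
\end{proof}

\begin{lemma}\label{semisimple}
Let $A=A_1\times\dots\times A_m$ with each $A_i$ simple. The maximal subalgebras of $A$ are obtained either by replacing one $A_i$ by a maximal subalgebra of $A_i$, or by replacing $A_i\times A_j$, where $i\ne j$, by the graph of an isomorphism $A_i\to A_j$.
\end{lemma}

\begin{proof}
Subalgebras of the first kind are clearly maximal, and those of the second kind are maximal by (F2). Let $B$ be maximal. If some projection $B\to A_i$ is not onto, then $B$ is of the first kind. Otherwise $J(B)$ maps to zero in every $A_i$, so $B$ is semisimple, and each projection factors through one simple factor of $B$. Since $B\ne A$, two projections factor through the same one. Then $B$ lies in a subalgebra of the second kind.
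\end{proof}

\begin{lemma}\label{supplement}
Let $B$ be a maximal subalgebra of $A$ not containing $J=J(A)$. Then $B/J(B)\cong A/J$ and $c(B)=c(A)-1$.
\end{lemma}

\begin{proof}
We have $B+J=A$. So $I=B\cap J$ is a nilpotent ideal of $B$ with $B/I\cong A/J$, and $I=J(B)$. If $B+J^2=A$ then $J=I+J^2$, whence $J^i\subseteq I+J^{i+1}$ for all $i$ and $J=I$, a contradiction. Therefore $J^2\subseteq B$. Any $B$-sub-bimodule $X$ of $A$ containing $B$ equals $B+(X\cap J)$, and so is a subalgebra. Thus $A/B$ is a simple $B$-bimodule, and (F1) gives $c(A)=c_B(A)=c(B)+1$.
\end{proof}

For a simple algebra $S$ with centre $K$, put
\[
\alpha(S)=[S:K]^{1/2},\qquad\beta(S)=\alpha(S)[K:k].
\]
These are integers with $\alpha(S)\beta(S)=\dim S$, and both equal $n$ when $S=M_n(k)$. The \emph{degree} of a step (C2) or (C3) is the number $[L:K]$ in its definition; it lies in $E^*(k)$.

\begin{lemma}\label{ab}
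In a step \textup{(C1)}, both $\alpha$ and $\beta$ add. A step \textup{(C2)} of degree $q$ preserves $\alpha$ and multiplies $\beta$ by $q$. A step \textup{(C3)} of degree $q$ multiplies $\alpha$ by $q$ and preserves $\beta$.
\end{lemma}

\begin{proof}
The first two statements are clear. In (C3) the algebra $T=C_S(L)$ has centre $L$, and $[S:K]=q[T:K]=q^2[T:L]$.
\end{proof}

It follows that if $d\ge2$ is an upper bound for $E^*(k)$, then
\begin{equation}\label{dimS}
\dim S\le d^{\,w(A)}\quad\text{for every simple factor $S$ of $A$.}
\end{equation}
Indeed, a step of cost $1$ multiplies the largest dimension in a construction by at most $d$, and a step of cost $3$ multiplies it by at most $4\le d^3$.

\section{Proof of Theorem \ref{main} and Corollary \ref{cdcor}}

Put $\mu(A)=c(A)+w(A)$. Since $\mu(0)=0$, the inequality $\lambda(A)\ge\mu(A)$ follows from the next lemma.

\begin{lemma}
If $B$ is a maximal subalgebra of $A$ then $\mu(A)\le\mu(B)+1$.
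\end{lemma}

\begin{proof}
Let $J=J(A)$. If $J\not\subseteq B$ then $\mu(A)=\mu(B)+1$ by Lemma \ref{supplement}. If $J\subseteq B$ then $J\subseteq J(B)$, so
\[
\mu(A)=c_A(J)+\mu(A/J),\qquad\mu(B)=c_B(J)+\mu(B/J).
\]
As $c_B(J)\ge c_A(J)$, we may therefore assume that $A$ is semisimple. Lemmas \ref{simple} and \ref{semisimple} leave three cases.

If $B$ is obtained by deleting a factor $k$, or by passing to the graph of an isomorphism between two factors, then $c(B)=c(A)-1$ and $w(B)=w(A)$.

If $B$ is obtained by replacing a factor $A_i$ by a simple maximal subalgebra, then $c(B)=c(A)$. Appending one step (C2) or (C3) to a construction for $B$ gives a construction for $A$, so $w(A)\le w(B)+1$.

If $B$ is obtained by replacing a factor $M_{a+b}(D)$ by a conjugate of $P_{a,b}(D)$, then $c(B)=c(A)+2$. Both $M_a(D)$ and $M_b(D)$ are simple factors of $B$, so appending one step (C1) gives $w(A)\le w(B)+3$.
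\end{proof}

\begin{lemma}\label{upper}
If $A$ is semisimple then $\lambda(A)\le\mu(A)$.
\end{lemma}

\begin{proof}
We use induction on $\mu(A)$, the case $A=0$ being trivial. Let $A=A_1\times\dots\times A_m$. If some factor is $k$, or two factors are isomorphic, then as above $A$ has a semisimple maximal subalgebra $B$ with $\mu(B)=\mu(A)-1$, and we are done.

Otherwise, take a construction $S_0,\dots,S_r$ for $A$ of least cost. Then $r\ge1$, and $S_r$ is isomorphic to a factor of $A$, since it could otherwise be omitted. Say $S_r\cong A_1$. The factors $A_2,\dots,A_m$ are not isomorphic to $A_1$, so they occur among $S_0,\dots,S_{r-1}$.

Suppose that $S_r$ is formed from an earlier term $T$ by (C2) or (C3). By Lemma \ref{simple}, $A$ has a maximal subalgebra $B\cong T\times A_2\times\dots\times A_m$. The sequence $S_0,\dots,S_{r-1}$ is a construction for $B$, so $\mu(B)\le\mu(A)-1$. By induction, $\lambda(A)\le1+\lambda(B)\le\mu(A)$.

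Suppose instead that $S_r=M_{a+b}(D)$ is formed by (C1). By \eqref{parabolic} we can descend in two steps to $B=M_a(D)\times M_b(D)\times A_2\times\dots\times A_m$. Now $c(B)=c(A)+1$ and $w(B)\le w(A)-3$. So $\mu(B)\le\mu(A)-2$, and by induction $\lambda(A)\le2+\lambda(B)\le\mu(A)$.
\end{proof}

Now let $A=S\oplus J$, where $J=J(A)$, and let $J=J_0>\dots>J_h=0$ be a composition series of the $A$-bimodule $J$. By (F1) and (F2), each $S+J_{i+1}$ is maximal in $S+J_i$. Hence
\[
\lambda(A)\le c_A(J)+\lambda(S)\le c_A(J)+\mu(S)=\mu(A)
\]
by Lemma \ref{upper}. This proves Theorem \ref{main}.

It also shows that $\lambda(A)=c_A(J)+\lambda(A/J)$. Since $l(A)=\dim J+l(A/J)$ by \cite[Theorem 1.2]{SS}, we obtain
\[
\cd(A)=\cd(A/J)+\big(\dim J-c_A(J)\big).
\]
Both summands are non-negative, and Corollary \ref{cdcor} follows.

\begin{example}\label{insep}
Let $k$ be imperfect of characteristic $p$, let $t\in k\setminus k^p$ and put $L=k(t^{1/p})$. The algebras $A'=L[y]/(y^2)$ and $A=k[x]/((x^p-t)^2)$ both have semisimple quotient $L$, and both have radical isomorphic to the regular $L$-bimodule. By Theorem \ref{main}, $\lambda(A')=2+1=3$.

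Suppose that $A$ has a maximal subalgebra $B$ not containing $J=J(A)$. By Lemma \ref{supplement}, $B$ is a field mapping isomorphically onto $A/J$. It contains $1$, the only non-zero idempotent of $A$, and so it contains an element $x+z$ with $z\in J$ and $(x+z)^p=t$. But $(x+z)^p=x^p\ne t$. Hence $k+J$ is the only maximal subalgebra of $A$, and $\lambda(A)=1+\lambda(k+J)=p+2>3$.
\end{example}

\section{Proof of Theorem \ref{arith} and Corollary \ref{closed}}

Consider a construction containing simple algebras $A_1,\dots,A_m$, with $s$ steps (C1), $u$ steps (C2) and $v$ steps (C3). Apply $\alpha$ to every term and discard the terms formed by (C2). By Lemma \ref{ab} the result is an $E^*(k)$-chain of cost $3s+2v$ containing every $\alpha(A_i)$. In the same way $\beta$ gives an $E^*(k)$-chain of cost $3s+2u$ containing every $\beta(A_i)$. The cost $3s+u+v$ of the construction is the average of these two costs. Thus any algebra $A$ with simple factors $A_1,\dots,A_m$ satisfies
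\begin{equation}\label{average}
2w(A)\ge\ell_{E^*(k)}\big(\alpha(A_1),\dots,\alpha(A_m)\big)+\ell_{E^*(k)}\big(\beta(A_1),\dots,\beta(A_m)\big).
\end{equation}
Taking $A_i=M_{n_i}(k)$ and using Theorem \ref{main} gives the lower bound in Theorem \ref{arith}.

Let $K/k$ be finite and let $L/K$ be minimal of degree $q$. The action of $L$ on $L^a$ embeds $L$ in $M_{qa}(K)$ with centraliser $M_a(L)$. So
\begin{equation}\label{multiply}
M_a(K),\quad M_a(L),\quad M_{qa}(K)
\end{equation}
is a step (C2) followed by a step (C3). With $K=k$, this turns any $E(k)$-chain $(a_i)$ into a construction of the same cost containing every $M_{a_i}(k)$. The upper bound follows from Theorem \ref{main}.

It remains to check the table. The first three rows are immediate. A Hilbertian field has a Galois extension with group $\Sym(q)$ for every $q\ge2$ \cite[Chapter 16]{FJ}, and the fixed field of a point stabiliser is minimal of degree $q$.

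Let $k$ be local of residue characteristic $p$, let $K/k$ be finite and let $L/K$ be minimal of degree $q$. The maximal unramified and maximal tamely ramified subextensions are each $K$ or $L$. So $L/K$ is unramified, or it is totally and tamely ramified, or $q$ is a power of $p$. In the first case $L/K$ is cyclic, and in the second it is generated by a $q$th root of a uniformiser. In both cases minimality forces $q$ to be prime.

Conversely, $k$ has an unramified extension of every prime degree. Let $q>1$ be a power of $p$, let $\pi$ be a uniformiser of $k$, and let $L=k(\theta)$, where $\theta$ is a root of the Eisenstein polynomial $X^q+\pi X+\pi$. Then $L/k$ is separable and totally ramified, and its different has exponent $v_L(q\theta^{q-1}+\pi)=q$. Suppose that $k\subsetneq F\subsetneq L$, with $[L:F]=q_1$ and $[F:k]=q_2$. Both extensions are wildly ramified, so their differents have exponents at least $q_1$ and $q_2$. Transitivity of the different \cite[Chapter III]{Se} gives $q\ge q_1+q_1q_2>q$, a contradiction. So $L/k$ is minimal, and Theorem \ref{arith} is proved.

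Corollary \ref{closed} follows from the first and last rows of the table, since every algebra over an algebraically closed field is split.

\section{Proof of Theorem \ref{growth}}

Write $\rho(x)=\log x/\log\log x$, an increasing function for $x\ge16$. Brauer \cite{B} proved that $\ell(n)\le\log_2n+(1+o(1))\rho(n)$, and Erd\H{o}s \cite{E} proved that equality holds for almost all $n$. Since also $\ell(n)\ge\log_2n$, the algebraically closed case follows from Corollary \ref{closed}. For the other fields we need weighted versions of these two results.

\begin{lemma}\label{brauer}
For fixed $q\ge2$ we have $\ell_{\{q\}}(n)\le2\log_qn+(3+o(1))\rho(n)$.
\end{lemma}

\begin{proof}
Let $n$ be large, and let $b=q^t$ be the largest power of $q$ not exceeding $\log n/(\log\log n)^2$. Form $2,\dots,b-1$ by additions, and then evaluate the base $b$ expansion of $n$ by Horner's rule. There are at most $\log_bn$ rounds, each consisting of $t$ multiplications by $q$ and at most one addition. The cost is at most $3b+(2t+3)\log_bn=2\log_qn+(3+o(1))\rho(n)$.
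\end{proof}

\begin{lemma}\label{erdos}
Let $d\ge2$, $E=\{2,\dots,d\}$ and $0<\varepsilon<1$. Then $\ell_E(n)>2\log_dn+(3-\varepsilon)\rho(n)$ for almost all $n$.
\end{lemma}

\begin{proof}
Let $x$ be large and put $R=\rho(x)$. We count the integers $n\in[16,x]$ for which the inequality fails. Implied constants may depend on $d$ and $\varepsilon$. We use the estimate $\sum_{i\le t}\binom Mi\le(3M/t)^t$ for $0<t\le M$. It shows that a set of size $O(\log x)$ has $x^{o(1)}$ subsets of size $O(R)$. Hence there are also only $x^{o(1)}$ non-decreasing sequences of $O(R)$ non-negative integers of size $O(\log x)$.

Take a cheapest $E$-chain for such an $n$. After sorting it and deleting superfluous terms, we may assume that it is $1=a_0<a_1<\dots<a_r=n$. Note that $r=O(\log x)$. Record how each $a_i$ with $i\ge1$ is formed by an \emph{instruction}: either $(j;q)$, meaning $qa_j$, or $(h,j)$ with $h\le j$, meaning $a_h+a_j$. The unordered set of instructions determines the chain. Indeed, $a_i$ is the least value exceeding $a_{i-1}$ of an instruction whose indices are less than $i$. So it suffices to count sets of instructions, and we may fix $r$.

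Define the \emph{loss} of step $i$ to be
\[
\omega_i=(\text{cost of step }i)-2\log_d(a_i/a_{i-1}).
\]
All losses are non-negative, and their sum is at most $(3-\varepsilon)R$. Call step $i$ \emph{regular} if its instruction is $(i-1;d)$. An addition has loss at least $1$. A multiplication by $q<d$ has loss at least $2\log_d(d/(d-1))$. If step $i$ has instruction $(j;d)$ with $j\le i-2$, then $a_i\le da_{i-2}$ and so $\omega_{i-1}+\omega_i\ge2$. Hence only $O(R)$ steps are irregular. The set of multiplication instructions therefore differs from $\{(j;d):0\le j<r\}$ in $O(R)$ elements, and there are $x^{o(1)}$ possibilities for it.

Fix $0<\delta<1$ with $2\log_d(1+\delta)\le\varepsilon/2$. Call an addition $a_i=a_h+a_j$ \emph{large} if $a_i\ge(1+\delta)a_{i-1}$. In that case $a_h\ge a_i-a_{i-1}\ge\delta a_i/2$. For a fixed index $t$, any large addition with $h\le t<j$ thus has $a_t<a_i\le2a_t/\delta$. The values of distinct large additions differ by a factor of at least $1+\delta$, so there are $O(1)$ such additions. Summing over $t$, we find that the sum of $j-h$ over all large additions is $O(\log x)$. List the $O(R)$ large additions in non-decreasing order of $j$. The list is determined by the sequence of the $j$ and the sequence of partial sums of the $j-h$. So there are $x^{o(1)}$ possibilities for it.

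Every other addition has loss at least $3-\varepsilon/2$. There are thus at most $\theta R$ of these, where $\theta=(3-\varepsilon)/(3-\varepsilon/2)<1$. They are chosen from $O(\log^2x)$ instructions, which can be done in at most
\[
\big(O(\log x\log\log x)\big)^{\theta R}=x^{\theta+o(1)}
\]
ways. Altogether there are at most $x^{\theta+o(1)}$ exceptional $n\le x$.
\end{proof}

Suppose now that $k$ is not algebraically closed, and let $q\in E^*(k)$. Choose a finite extension $K/k$ with $q\in E(K)$, and a tower of minimal extensions from $k$ to $K$. Let $z=[K:k]$, let $n$ be large, and write $n=zn'+r$ with $0\le r<z$. We construct $M_n(k)$ in four stages. First climb the tower from $k$ to $K$ by steps (C2). Then pass from $K$ to $M_{n'}(K)$ at cost $\ell_{\{q\}}(n')$, using (C1) and \eqref{multiply}. Next descend the tower by the steps (C3) in \eqref{multiply}, reaching $M_{zn'}(k)$. Finally apply (C1) $r$ times. All stages but the second have bounded cost. So Theorem \ref{main}, \eqref{Dtok} and Lemma \ref{brauer} give
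\[
\lambda(M_n(D))\le2\log_qn+(3+o(1))\rho(n).
\]
If $E^*(k)$ is infinite then $q$ can be arbitrarily large, and so $\lambda(M_n(D))=o(\log n)$.

If $E^*(k)$ has a largest element $d$, then $q=d$ gives the required upper bound. By Theorem \ref{main} and \eqref{dimS} we have $\lambda(M_n(D))\ge1+2\log_dn$. Moreover, $\alpha(M_n(D))=n\alpha(D)$ and $\beta(M_n(D))=n\beta(D)$. Given $\varepsilon$, for almost all $n$ both of these integers satisfy the inequality of Lemma \ref{erdos}, and then \eqref{average} gives
\[
\lambda(M_n(D))>2\log_dn+(3-\varepsilon)\rho(n).
\]
Letting $\varepsilon$ tend to $0$ sufficiently slowly completes the proof.

\section{Proof of Theorem \ref{finite}}

Let $\Omega(a)$ count the prime factors of $a$ with multiplicity. We use the following results, in which $p$ and $p'$ denote primes.
\begin{itemize}
\item Every sufficiently large even integer is $p+a$ with $\Omega(a)\le2$ (Chen \cite{C}).
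\item Every sufficiently large odd integer is $p+2a$ with $\Omega(a)\le2$ (Pan, Ding and Wang; see Li \cite{Li1}).
\item Almost all even integers are $p+p'$ (see \cite{MV}).
\item Almost all odd integers are $p+2p'$ (a special case of \cite[Theorem 2]{Liu}; see also \cite[Section 3.3]{Li2}).
\end{itemize}
An extension of prime degree is minimal, so in both parts of the theorem $E=E(k)$ contains every prime. Forming $a$ and $b$ by multiplications and adding them, we obtain from Theorem \ref{arith} that
\[
\lambda(M_{a+b}(k))\le4+2\Omega(ab).
\]
This proves $(i)$ and the upper bounds in $(ii)$.

Now let $k$ be as in $(ii)$. By Theorem \ref{arith}, $\lambda(M_n(k))=1+\ell_E(n)$, and $E$ consists of $2$ and certain odd prime powers. In particular $E$ has density zero. Let $X$ consist of the integers with at most four distinct prime factors, together with the integers $aq+b$ where $q\in E$ and $0\le a,b\le16$. Then $X$ has density zero.

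Suppose that $n\notin X$ lies in an $E$-chain of cost at most $8$. This chain has at most four steps. Trace $n$ back through multiplications as far as possible. We do not reach $1$, since $n$ has more than four distinct prime factors. So $n$ is a multiple of a term formed by an addition.

The chain must also contain at least two multiplications by odd elements of $E$. Otherwise all steps but at most one would be additions or doublings, and $n$ would have the form $aq+b$ above. As the cost is at most $8$, the chain therefore consists of exactly one addition and two multiplications by odd numbers. Its cost is $7$. The terms preceding the addition are odd, so the sum is even, and hence $n$ is even.

Thus $\ell_E(n)\ge7$ for all $n\notin X$, and $\ell_E(n)\ge9$ for all odd $n\notin X$. This gives the lower bounds in $(ii)$.

\section{Proof of Theorem \ref{dim}}

Let $\sigma(A)$ be the largest dimension of a simple factor of $A$, or $1$ if there is none.

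\begin{lemma}\label{size}
We have $\dim A\le c(A)\sigma(A)^2$. If $k$ is algebraically closed then $\dim A\le c(A)\sigma(A)$.
\end{lemma}

\begin{proof}
Adjoining an identity to $A$ adds one simple factor $k$. So every simple $A$-bimodule is a simple unital module over some $X\otimes_kY^{\mathrm{op}}$, where each of $X$ and $Y$ is $k$ or a simple factor of $A$. Its dimension is at most $\dim X\dim Y$. If $X=M_a(k)$ and $Y=M_b(k)$, its dimension is $ab$.
\end{proof}

We first prove $(iii)$. If $\lambda(A)=3s+j$ then, by Corollary \ref{closed}, $c(A)=j+3i$ and $\ell(n_1,\dots,n_m)=s-i$ for some $i\ge0$. Each $n_h$ is then at most $2^{s-i}$, so $\dim A\le(j+3i)4^{s-i}\le j\cdot4^s$. The algebra $M_{2^s}(k)^j$ has depth $3s+j$ and attains the bound.

Next we prove $(ii)$. If $d\ge2$ is an upper bound for $E^*(k)$, then Lemma \ref{size}, \eqref{dimS} and Theorem \ref{main} give $\dim A\le c(A)d^{2w(A)}\le d^{2\lambda(A)}$. If $E^*(k)$ is infinite then $\lambda(M_n(k))=o(\log n)$ by Theorem \ref{growth}, so there is no such constant $C$.

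For $(i)$ we must pass from minimal extensions of $k$ to minimal extensions of its finite extensions. This is a question about finite groups. The treatment of faithful modules in the next proof is a standard reduction; compare \cite{AG}.

\begin{lemma}\label{cohom}
Let $N\ge2$, and let $G$ be a finite group whose maximal subgroups all have index at most $N$. If $W$ is an irreducible $\F_pG$-module with $H^1(G,W)\ne0$, then $|W|\le N^{N!}$.
\end{lemma}

\begin{proof}
Let $C$ be the kernel of the action on $W$, and let $\delta:G\to W$ be a cocycle which is not a coboundary. Its restriction to $C$ is a $G$-equivariant homomorphism. If this restriction is non-zero then it is onto. The affine action $g\cdot v=gv+\delta(g)$ of $G$ on $W$ then contains all translations, and it is primitive because $W$ is irreducible. So $|W|\le N$.

Otherwise $H^1(Q,W)\ne0$, where $Q=G/C$. In particular $p$ divides $|Q|$. Let $X\ne1$ be a normal subgroup of $Q$. Then $W^X=0$, and so $H^1(X,W)\ne0$ by the inflation-restriction sequence. Thus $X$ is neither a $p$-group nor a $p'$-group. The Frattini subgroup of $Q$, being nilpotent, is therefore trivial.

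Suppose that $Q$ has distinct minimal normal subgroups $X_1$ and $X_2$, and take $X=X_1\times X_2$. By Clifford's theorem, $W\otimes\overline{\F}_p$ is a direct sum of $X$-modules $W_1\otimes W_2$, with $W_i$ an irreducible $X_i$-module. Here $W_i^{X_i}=0$ for both $i$, so $H^1(X,W)=0$ by the K\"unneth formula, a contradiction.

Hence $Q$ has a unique minimal normal subgroup. Some maximal subgroup does not contain it, and so has trivial core. Therefore $Q$ embeds in $\Sym(N)$, which gives $p\le N$ and $\dim W\le|Q|\le N!$.
\end{proof}

\begin{lemma}\label{group}
Let $G$ and $N$ be as in Lemma \ref{cohom}. If $H$ is a subgroup of index $t$ in $G$ and $M$ is a maximal subgroup of $H$, then $|H:M|\le N^{N!\,t!}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the Frattini subgroup of $G$. Then $G/\Phi$ embeds in a direct power of $\Sym(N)$. So there is a series $H\cap\Phi=H_0\le\dots\le H_r=H$ of normal subgroups of $H$ with factors of order at most $N!$. If $H_0\le M$, take the least $i$ with $H_i\not\le M$. Then $H=MH_i$, and $|H:M|\le|H_i:H_{i-1}|\le N!$.

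Suppose that $H_0\not\le M$. The primitive group induced by $H$ on the cosets of $M$ has a non-trivial nilpotent normal subgroup, so it is of affine type. Thus the action has the form $h\cdot v=hv+\delta(h)$, where $V$ is an irreducible $\F_pH$-module of order $|H:M|$ and $\delta:H\to V$ is a cocycle. There is no fixed point, so $H^1(H,V)\ne0$. By Shapiro's lemma $H^1(G,\Ind_H^GV)\ne0$. Hence some composition factor $W$ of $\Ind_H^GV$ has $H^1(G,W)\ne0$, and $|W|\le N^{N!}$ by Lemma \ref{cohom}.

Let $Y$ be the core of $H$ in $G$. By Clifford's theorem, $V|_Y$ is a direct sum of at most $|H:Y|\le t!$ irreducible modules, all of the same dimension $u$. The restriction of $\Ind_H^GV$ to $Y$ is a direct sum of conjugates of $V|_Y$. So its composition factors also have dimension $u$, and $u\le\dim W$. Hence $|V|\le|W|^{t!}$.
\end{proof}

We now prove $(i)$. As $\lambda(A)\le l(A)$ and $f$ may be taken non-decreasing, (a) implies (b). A minimal extension of $k$ is an algebra of length $2$, so (b) implies (c).

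Assume (c). Choose $N\ge2$ bounding both $E(k)$ and the characteristic of $k$, and put $g(t)=N^{N!\,t!}$. We claim that if $[K:k]\le t$ and $L/K$ is minimal, then $[L:K]\le g(t)$. If $L/K$ is inseparable, then by minimality it is purely inseparable of degree $\operatorname{char}k$. So let $L/K$ be separable, and let $K_s$ and $L_s$ be the separable closures of $k$ in $K$ and $L$. Then $L=KL_s$, and $K$ and $L_s$ are linearly disjoint over $K_s$. Hence $L_s/K_s$ is minimal of degree $[L:K]$. The claim follows from Lemma \ref{group}, applied to the Galois group of the normal closure of $L_s/k$.

Suppose that all terms of a construction have dimension at most $t$. A further step (C2) has degree at most $g(t)$, by the claim. A further step (C3) has degree at most $t$, since its field $L$ is the centre of an earlier term. A step (C1) gives dimension at most $4t$. By Lemma \ref{ab}, the next term has dimension at most $tg(t)$ in every case. Thus $\sigma(A)$ is bounded in terms of $w(A)$. By Theorem \ref{main}, both $c(A)$ and $w(A)$ are at most $\lambda(A)$, so (a) follows from Lemma \ref{size}. This completes the proof of Theorem \ref{dim}.

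\begin{example}\label{frattini}
We construct a field with $E(k)$ finite and $E^*(k)$ infinite. Let $G$ be the universal Frattini cover of the profinite group $\Sym(4)^{\N}$. It is projective, and so it is the absolute Galois group of a field $k$ of characteristic $0$ \cite[Chapters 22 and 23]{FJ}. Its maximal open subgroups come from $\Sym(4)^{\N}$, so $E(k)=\{2,3,4\}$.

Let $H\le G$ be the preimage of $\Sym(3)^n\times\prod_{i>n}\Sym(4)$. Let $U$ be the natural module for $\Sym(3)=\mathrm{GL}_2(2)$, and let $V$ be the outer tensor product of $n$ copies of $U$. This is an irreducible $H$-module. Viewing $U$ as a $\Sym(4)$-module, we have $\Ind_{\Sym(3)}^{\Sym(4)}U\cong U\otimes\F_2^4$. This has the subquotient $U\otimes U\cong\End(U)$, and hence a trivial composition factor. So $\Ind_H^GV$ also has a trivial composition factor.

Now $H^1(G,\F_2)$ is infinite, and $H^2(G,-)$ vanishes on finite modules. The long exact sequence shows that $H^1(H,V)\cong H^1(G,\Ind_H^GV)$ is infinite. Some cocycle $H\to V$ is therefore non-zero on the kernel of the action, which has finite index. As in the proof of Lemma \ref{cohom}, $H$ has a maximal open subgroup of index $|V|$. Thus $2^{2^n}\in E^*(k)$ for every $n$.
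\end{example}

\end{document}
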